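\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hd}{\dim_{\textup{H}}}
\newcommand{\bd}{\dim_{\textup{B}}}
\newcommand{\ubd}{\overline{\dim}_{\textup{B}}}
\newcommand{\lbd}{\underline{\dim}_{\textup{B}}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bw}{\mathbf{w}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Sharp bounds for the box dimension of inhomogeneous self-affine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
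We improve the upper bound of Burrell and Fraser for the upper box dimension of an inhomogeneous self-affine set. The affinity dimension is replaced by the critical exponent of a new singular value function, which depends on the dimensions of the condensation set and of the homogeneous attractor. The new bound is attained almost surely in families of systems in every dimension $n\geq2$, and for an open set of planar linear systems. We also give a necessary and sufficient condition for the condensation set to restore the affinity dimension when the homogeneous attractor suffers dimension drop, answering a question of Burrell and Fraser. The condition is explicit for every planar system satisfying the condensation open set condition, and in no dimension can it be met by a condensation set of dimension less than one.
\end{abstract}

\maketitle

\section{Introduction}

Let $\I=\{1,\dots,N\}$ and let $\{S_i\}_{i\in\I}$ be an affine \emph{iterated function system} (IFS) on $\R^n$, meaning that each $S_i$ is an affine contraction with invertible linear part $A_i$. For every compact $C\subset\R^n$, exactly one non-empty compact set satisfies
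\[
F_C=C\cup\bigcup_{i\in\I}S_i(F_C).
\]
The set $F_\emptyset$ is the usual self-affine set, or \emph{homogeneous attractor}. For $C\neq\emptyset$, which we assume from now on, $F_C$ is the \emph{inhomogeneous self-affine set} with \emph{condensation set} $C$. These sets go back to Barnsley and Demko \cite{BD} and Hata \cite{Hata}. Let $\I^*$ be the set of finite words over $\I$, including the empty word, and put $S_\bi=S_{i_1}\circ\dots\circ S_{i_k}$ and $A_\bi=A_{i_1}\cdots A_{i_k}$ for $\bi=(i_1,\dots,i_k)$. Then
\[
F_C=F_\emptyset\cup\mathcal O=\overline{\mathcal O},\qquad\text{where }\ \mathcal O=\bigcup_{\bi\in\I^*}S_\bi(C);
\]
see the survey \cite{survey}. This description determines the Hausdorff dimension of $F_C$, but not its box dimensions
\[
\ubd F_C=\limsup_{\delta\to0}\frac{\log N_\delta(F_C)}{-\log\delta},\qquad
\lbd F_C=\liminf_{\delta\to0}\frac{\log N_\delta(F_C)}{-\log\delta}.
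\]
Here $N_\delta(Y)$ is the least number of sets of diameter at most $\delta$ that cover $Y$. We write $\bd$ when the two limits agree. Throughout,
\[
\beta=\ubd C,\qquad\gamma=\ubd F_\emptyset .
\]

Let $\alpha_1(\bi)\geq\dots\geq\alpha_n(\bi)$ be the singular values of $A_\bi$. For a number $c\in[0,n]$ and $1\leq l\leq n$ we write
\[
c_l=\min\{1,\max\{0,c-l+1\}\},
\]
so that $c_1+\dots+c_n=c$. Falconer's \emph{singular value function} \cite{Fal} is $\phi^c(\bi)=\prod_l\alpha_l(\bi)^{c_l}$, extended by $\phi^c(\bi)=|\det A_\bi|^{c/n}$ for $c>n$. The \emph{affinity dimension} $s$ is the critical exponent of $\sum_{\bi\in\I^*}\phi^c(\bi)$, and Falconer proved that $\gamma\leq s$. Burrell and Fraser \cite[Theorem 2.1]{BF} showed that
\begin{equation}\label{BF}
\max\{\beta,\gamma\}\leq\ubd F_C\leq\max\{s,\beta\},
\end{equation}
following earlier results of Olsen and Snigireva \cite{OS}, Fraser \cite{Fr} and Burrell \cite{Bur}. Wu \cite{Wu} has recently extended \eqref{BF} to $C^1$ systems; for affine maps the bound is unchanged.

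The two sides of \eqref{BF} agree if $\gamma=s$. This is known under the strong open set condition and suitable irreducibility assumptions, by work of B\'ar\'any, Hochman and Rapaport \cite{BHR} in the plane and of Li, Pan and Zhang \cite{LPZ} in all dimensions. When $\gamma<s$, the first inequality in \eqref{BF} can be strict. This happens for self-similar sets with overlaps \cite{BFM}, for carpets \cite{carpets}, and for linear systems satisfying the open set condition \cite{BF}. In the self-similar case, Baker, Fraser and M\'ath\'e \cite{BFM} used $\gamma$ to improve the upper bound, and deduced that $\max\{\beta,\gamma\}<s$ implies $\ubd F_C<s$. Burrell and Fraser showed that this implication fails for affine systems. They gave a sufficient condition for $\ubd F_C=\max\{s,\beta\}$ that requires $\lbd C\geq n-1$, and asked which conditions guarantee this equality when $\gamma<s$ \cite[Question 1]{BF}.

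We give an upper bound for affine systems that takes $\gamma$ into account, show that it is sharp, and characterise equality in the upper bound of \eqref{BF}. The idea of playing off a cover of the individual copies of $C$ against a cover of a neighbourhood of $F_\emptyset$ comes from \cite{BFM}. The new ingredient is to do this inside each cylinder, at a scale chosen according to the shape of the cylinder.

\section{Results}

The value of $\ubd F_C$ is already determined by \eqref{BF} unless
\begin{equation}\label{standing}
\max\{\beta,\gamma\}<\min\{s,n\}.
\end{equation}
Assume \eqref{standing}, and define
\[
p=\inf\Big\{u\geq\beta:\sum_{\bi\in\I^*}\phi^\beta(\bi)\,\alpha_1(\bi)^{u-\beta}<\infty\Big\}.
\]
Since $\phi^\beta\alpha_1^{u-\beta}\geq\phi^u$, we have $s\leq p<\infty$. If $\beta\leq1$, then $p$ is the critical exponent of $\sum\alpha_1(\bi)^u$, the upper Lipschitz dimension of \cite{Bur}. For $\max\{\beta,\gamma\}<t\leq p$ put
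\[
\eta=\eta(t)=\frac{t-\gamma}{p-\gamma},\qquad e_l=e_l(t)=1-\eta+\eta\beta_l,
\]
and
\begin{equation}\label{psi}
\psi^t(\bi)=\max\Big\{\alpha_1(\bi)^{x_1}\cdots\alpha_n(\bi)^{x_n}:\ 0\leq x_l\leq e_l,\ \ x_1+\dots+x_n=t\Big\},
\end{equation}
with $\psi^t=0$ if $e_1+\dots+e_n<t$. Taking every $e_l$ equal to $1$ would give $\phi^t$, so $\psi^t\leq\phi^t$. (Singular value functions with modified exponents were used for box-like sets in \cite{boxlike}.) As $\psi^p=0$, we may define
\[
\tau=\inf\Big\{t\in(\max\{\beta,\gamma\},p]:\sum_{\bi\in\I^*}\psi^t(\bi)<\infty\Big\}.
\]
Our main result needs no separation or irreducibility assumption.

\begin{theorem}\label{main}
Let $F_C\subset\R^n$ be an inhomogeneous self-affine set satisfying \eqref{standing}. Then
\[
\ubd F_C\ \leq\ \tau\ \leq\ \min\Big\{s,\ \frac{np-\beta\gamma}{n+p-\beta-\gamma}\Big\}.
\]
\end{theorem}

The fraction is less than both $n$ and $p$. Hence $\tau<s$ whenever $s\geq n$, and also whenever $s\leq1$, since then $p=s$. For similarities we again have $p=s$, and the fraction is an estimate of the type found in \cite{BFM}.

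The next result says exactly when Theorem \ref{main} is a strict improvement. For an ergodic shift-invariant measure $\mu$ on $\I^{\mathbb N}$, let $h(\mu)$ be its entropy and let $\lambda_l(\mu)=-\lim_k\frac1k\int\log\alpha_l(\omega|_k)\,d\mu(\omega)$ be its Lyapunov exponents. For $s\leq n$, we call $\mu$ an \emph{equilibrium state} if $h(\mu)=\sum_ls_l\lambda_l(\mu)$. Put
\[
q^*=s+\frac{(s-\beta)(s-\gamma)}{p-s},\qquad\text{with }q^*=\infty\text{ if }p=s.
\]

\begin{proposition}\label{gap}
Assume \eqref{standing}. Then $\tau=s$ if and only if $q^*\leq n$ and some equilibrium state $\mu$ satisfies $\lambda_q(\mu)=\lambda_{q+1}(\mu)$ for every integer $q\in(\beta,q^*)$.
\end{proposition}

For example, if every equilibrium state has distinct exponents, then $\ubd F_C=s$ forces $\beta\geq\lceil s\rceil-1$ and $q^*\leq\lceil s\rceil$. In particular, $s$ cannot then be an integer.

\medskip

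We turn to sharpness. For $n\geq2$, consider the systems
\begin{equation}\label{family}
S_i(x,y)=(r_ix,\ B_iy+u_i+xv_i),\qquad(x,y)\in\R\times\R^{n-1},
\end{equation}
where $r_i\in(0,1)$ and the invertible matrices $B_i$, with $\|B_i\|<r_i$, are fixed. The parameters $u_i,v_i\in\R^{n-1}$ range over a cube centred at the origin, small enough for the maps to be contractions, and `almost every' refers to Lebesgue measure. Call a compact set \emph{$c$-regular} if it supports a probability measure giving mass comparable to $r^c$ to each ball of radius $r\leq1$ centred in the set. Given $\beta\in[1,n)$, choose $\beta_l$-regular sets $K_l\subset[0,1]$, with $K_l=\{0\}$ if $\beta_l=0$. Put
\[
C_\beta=[1,2]\times\bigcup_PP(K_2\times\dots\times K_n),
\]
where $P$ runs over the permutations of the coordinates of $\R^{n-1}$. Then $\bd C_\beta=\beta$.

\begin{theorem}\label{uniform}
Let $\lambda_1>0$ and $\lambda_1+\log2<\lambda_2\leq\dots\leq\lambda_n$. In \eqref{family} take $r_i=e^{-\lambda_1}$ and $B_i=\operatorname{diag}(e^{-\lambda_2},\dots,e^{-\lambda_n})$, and let $u_i$ depend only on $i$ modulo a divisor $N_0$ of $N$. Suppose that $\gamma\in[0,n-1]$ solves $\sum_{l\geq2}\gamma_{l-1}\lambda_l=\log N_0$, and let $\sigma$ be the largest number in $[1,n]$ with
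\[
\gamma\lambda_1+\sum_l\sigma_l(\lambda_l-\lambda_1)\leq\log N .
\]
If $1\leq\beta<\min\{s,n\}$, then for almost every $(u,v)$ we have $\bd F_\emptyset=\gamma$ and
\[
\bd F_{C_\beta}=\tau=\frac{p\sigma-\beta\gamma}{p+\sigma-\beta-\gamma}.
\]
\end{theorem}

To illustrate, let $n=3$, $N=8$, $N_0=1$ and $\beta=1$, with contraction ratios $1/2$, $1/8$ and $1/32$. Then $F_\emptyset$ is a point, $s=5/3$, $p=3$ and $\sigma=9/4$, and almost surely $\bd F_{C_1}=27/17$. The upper bound in \eqref{BF} is $5/3$, and the fraction in Theorem \ref{main} is $9/5$.

When the maps have different singular values, we can optimise over all covers of the kind used to prove Theorem \ref{main}. Fix $\delta\in(0,1]$. To a single word $\bw$, and to each set
\[
[\bi,\rho]=\{\bi\bj:\bj\in\I^*,\ \alpha_1(\bj)\leq\rho\},\qquad\bi\in\I^*,\ \rho\geq\delta,
\]
assign the respective costs
\[
c_\delta(\bw)=\prod_l\max\Big\{1,\frac{\alpha_l(\bw)}{\delta}\Big\}^{\beta_l},\qquad
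c_\delta[\bi,\rho]=(1+\rho^{-\gamma})\prod_l\max\Big\{1,\frac{\rho\,\alpha_l(\bi)}{\delta}\Big\}.
\]
Let $\M_\delta(\mathcal A)$ be the infimum of the total cost of a cover of $\mathcal A\subseteq\I^*$ by single words and such sets, and put
\[
\tau_*=\limsup_{\delta\to0}\frac{\log\M_\delta(\I^*)}{-\log\delta}.
\]

\begin{theorem}\label{optimal}
Under \eqref{standing} we always have $\ubd F_C\leq\tau_*\leq\tau$. Moreover, in \eqref{family} let $u_i=0$, and let $r_i$ and $B_i$ be arbitrary subject to $\|B_i\|<r_i/3$. If $1\leq\beta<\min\{s,n\}$, then $\tau_*$ does not depend on $v$, and $\ubd F_{C_\beta}=\tau_*$ for almost every $v$.
\end{theorem}

For these systems, therefore, $\tau_*$ is the best possible bound in terms of $\beta$, $\gamma$ and the singular values. Our third sharpness result concerns irreducible systems and allows $\beta<1$.

\begin{theorem}\label{planar}
Let $S_i=A_i$ be contracting invertible $2\times2$ matrices with positive entries, and let $\mathcal K=[0,\infty)^2$. Suppose that the cones $A_i\mathcal K$ meet pairwise only at the origin, and that the same holds for the cones $A_i^T\mathcal K$. Let $C$ be a $\beta$-regular subset of a line of positive slope, where $\beta<s$ and
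\begin{equation}\label{series}
\sum_{\bi\in\I^*}\alpha_1(\bi)^{2p}\Big(\frac{\alpha_1(\bi)}{\alpha_2(\bi)}\Big)^{1-\beta}<\infty .
\end{equation}
Then, for almost every $v$ such that $C+v$ lies in the interior of $\mathcal K$,
\[
\ubd F_{C+v}=\tau=\inf\Big\{t\in(\beta,p]:\sum_{\bi\in\I^*}\alpha_1(\bi)^{\theta(t)}\alpha_2(\bi)^{t-\theta(t)}<\infty\Big\},
\]
where $\theta(t)=1-(1-\beta)t/p$.
\end{theorem}

The conditions on the matrices are open, and \eqref{series} holds for all $\beta\leq1$ close enough to $1$.

\medskip

We now come to the question of Burrell and Fraser. Suppose that $0<s\leq n$, and let $m=\lceil s\rceil$. Fix a closed ball $X\supseteq C$ with $S_i(X)\subseteq X$ for all $i$; after rescaling, $X$ has diameter $1$. As in \cite{BF}, let
\[
\I_m(\delta)=\{\bi\in\I^*:\alpha_m(\bi)<\delta\leq\alpha_m(\bi_-)\},
\]
where $\bi_-$ is $\bi$ without its last letter. The \emph{condensation open set condition} (COSC) asks for an open set $U$ such that the sets $S_i(U)$ are disjoint subsets of $U$ and $C\subset U\setminus\bigcup_i\overline{S_i(U)}$. It forces $s\leq n$. Define
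\[
Z_\delta=\bigcup_{\bi\in\I_m(\delta)}S_\bi(C),\qquad
\kappa(\bi)=\frac{N_{\alpha_m(\bi)}(S_\bi(C))}{N_{\alpha_m(\bi)}(S_\bi(X))},\qquad
\Theta(C)=\limsup_{k\to\infty}\frac1k\log\sum_{\bi\in\I^k}\phi^s(\bi)\kappa(\bi).
\]
We always have $\Theta(C)\leq0$. The sign of $\Theta(C)$ depends only on the linear parts and on $C$ up to translation.

\begin{theorem}\label{equality}
Suppose that $\max\{\beta,\gamma\}<s\leq n$.
\begin{enumerate}
\item[(i)] $\ubd F_C=s$ if and only if $\displaystyle\limsup_{\delta\to0}\frac{\log N_\delta(Z_\delta)}{-\log\delta}=s$.
\item[(ii)] If $\ubd F_C=s$, then $\Theta(C)=0$.
\item[(iii)] If the COSC holds and $s>n-1$, then $\ubd F_C=s$ if and only if $\Theta(C)=0$.
\end{enumerate}
\end{theorem}

By (i), only the copies of $C$ whose $m$th singular value is comparable to $\delta$ can restore the affinity dimension. The sufficient condition of \cite[Theorem 2.3]{BF} asks that $\kappa$ be bounded below when $m=n$. Part (iii) replaces it with the weakest condition that works.

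The assumption $s>n-1$ cannot be dropped from (iii). In the example after Theorem \ref{uniform} we have $\Theta(C_1)=0$, and the COSC holds for an open set of parameters. To see the latter, take $u=0$, let the vectors $2v_i$ be $(0,\pm jc/5)$ for $1\leq j\leq4$ with $c$ small, and let $U=\{0<x<3,\ y/x\in(-c,c)^2\}$.

\begin{corollary}\label{small}
For any affine IFS on $\R^n$, if $\gamma<s$ and $\beta<\min\{1,s\}$, then $\ubd F_C<s$.
\end{corollary}

The threshold $1$ is optimal. Given $1\leq\beta<s<n$, take $N_0=1$ and $\lambda_2=\dots=\lambda_n$ in Theorem \ref{uniform}, with $\lambda_1$ fixed and $N$ large. Then $q^*=s+s\lambda_1/(\lambda_2-\lambda_1)\leq n$, so almost surely $\bd F_{C_\beta}=s$ by Proposition \ref{gap}, although $F_\emptyset$ is a point.

Together, Theorem \ref{equality} and Corollary \ref{small} settle the planar case under the COSC:
\[
\ubd F_C=\max\{s,\beta\}\quad\Longleftrightarrow\quad\gamma=s,\ \text{ or }\ \beta\geq s,\ \text{ or }\ \big(s>1\text{ and }\Theta(C)=0\big).
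\]
The condition $\Theta(C)=0$ can be checked using projections. Let $P_{n-1}$ be the set of orthogonal projections onto hyperplanes.

\begin{corollary}\label{proj}
Let $n\geq2$ and $n-1<s\leq n$.
\begin{enumerate}
\item[(a)] If $\displaystyle\limsup_{r\to0}\inf_{\pi\in P_{n-1}}\frac{\log N_r(\pi C)}{-\log r}=n-1$, then $\Theta(C)=0$.
\item[(b)] If $\hd C\geq n-1$, then $\Theta(gC)=0$ for Haar almost every $g\in O(n)$.
\end{enumerate}
In either case, each translate $C'$ of $C$, respectively of $gC$, that satisfies the COSC has $\ubd F_{C'}=\max\{s,\beta\}$.
\end{corollary}

We do not obtain a formula for $\ubd F_C$ that is valid for every system. Our sharpness results cover $\beta<1$ only in the range allowed by \eqref{series}, and the explicit criterion in Theorem \ref{equality} is sufficient only under the assumptions of (iii). The simplest case left open seems to be the following.

\begin{question}
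Does Theorem \ref{planar} hold without \eqref{series}, for instance when $C$ is a point?
\end{question}

\section{Proof of Theorem \ref{main}}\label{secmain}

We write $f\lesssim g$ if $f\leq Kg$ for a constant $K$ independent of words and scales, and $f\approx g$ if $f\lesssim g\lesssim f$. We write $f\lessapprox g$ if $f\lesssim\delta^{-\varepsilon}g$ for every $\varepsilon>0$. Put $a=\max_i\alpha_1(i)<1$ and $b=\min_i\alpha_n(i)>0$. Adding a letter at either end of a word multiplies each singular value by a factor in $[b,a]$. Each $\phi^c$ is submultiplicative \cite{Fal}. The image under $S_\bi$ of a set of diameter $r$ lies in a box with sides $2r\alpha_l(\bi)$, so for bounded $Y$ we have
\begin{equation}\label{box}
N_\delta(S_\bi(Y))\lesssim N_r(Y)\prod_l\max\{1,r\alpha_l(\bi)/\delta\}.
\end{equation}
In this section we assume \eqref{standing}, fix $\delta\in(0,1]$, and put $d=\lfloor\beta\rfloor+1\leq n$. Directly from the definitions,
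\begin{equation}\label{costs}
c_\delta(\bw)\approx\delta^{-\beta}\phi^\beta(\bw)\ \text{ if }\alpha_d(\bw)\geq b\delta,\qquad
c_\delta[\bw,1]=2c_\delta(\bw)\ \text{ if }\alpha_d(\bw)<\delta .
\end{equation}

\subsection{Preliminary lemmas}

\begin{lemma}\label{cover}
We have $N_\delta(\mathcal O)\lessapprox\M_\delta(\I^*)$. Hence $\ubd F_C\leq\tau_*$.
\end{lemma}

\begin{proof}
If $\alpha_1(\bj)\leq\rho$, then $S_\bj(X)$ has diameter at most $\rho$ and meets $F_\emptyset$. So the copies of $C$ indexed by $[\bi,\rho]$ lie in $S_\bi(Y)$, where $Y$ is the closed $\rho$-neighbourhood of $F_\emptyset$. Since $\rho\geq\delta$, we have $N_\rho(Y)\lessapprox1+\rho^{-\gamma}$, and \eqref{box} gives $N_\delta(S_\bi(Y))\lessapprox c_\delta[\bi,\rho]$.

Next consider a single word $\bw$. If $\alpha_d(\bw)\geq\delta$, then \eqref{box} with $r=\delta/\alpha_d(\bw)$ gives
\[
N_\delta(S_\bw(C))\lessapprox r^{-\beta}\prod_{l<d}\frac{\alpha_l(\bw)}{\alpha_d(\bw)}=\delta^{-\beta}\phi^\beta(\bw)=c_\delta(\bw).
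\]
Otherwise \eqref{box} with $r=1$ gives $N_\delta(S_\bw(C))\lesssim c_\delta(\bw)$. Summing over a cover proves the first claim. The second follows since $F_C=\overline{\mathcal O}$.
\end{proof}

For $\delta\leq\rho\leq1/b$, let $\mathcal A(\bi,\rho)=\{\bi\bj:b\rho\leq\alpha_1(\bj)<\rho\}$. We cover this set in two ways.

\begin{lemma}\label{two}
If $\alpha_d(\bi)\geq b\delta$, then
\[
\M_\delta(\mathcal A(\bi,\rho))\lessapprox\min\Big\{\rho^{-\gamma}\prod_l\max\Big\{1,\frac{\rho\,\alpha_l(\bi)}{\delta}\Big\},\ \ \rho^{-p}\Big(\frac\rho\delta\Big)^\beta\phi^\beta(\bi)\Big\}.
\]
\end{lemma}

\begin{proof}
The first bound holds because $\mathcal A(\bi,\rho)\subseteq[\bi,\rho]$. For the second, let $\mathcal J=\{\bj:\alpha_1(\bj)\geq b\rho\}$, which is closed under taking prefixes, and let $\bj\in\mathcal J$. If $\alpha_d(\bi\bj)\geq\delta$, cover $\bi\bj$ by itself. Otherwise let $\bj'$ be the shortest prefix of $\bj$, possibly empty, with $\alpha_d(\bi\bj')<\delta$. Then $\alpha_d(\bi\bj')\geq b\delta$, and we cover $\bi\bj$ by $[\bi\bj',1]$. By \eqref{costs}, the total cost is at most a constant times
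\[
\delta^{-\beta}\sum_{\bj\in\mathcal J}\phi^\beta(\bi\bj)
\leq\delta^{-\beta}\phi^\beta(\bi)\,(b\rho)^{\beta-u}\sum_{\bj\in\I^*}\phi^\beta(\bj)\alpha_1(\bj)^{u-\beta}
\]
for any $u>p$. The last series converges, and $\rho\geq\delta$, so the bound follows.
\end{proof}

\begin{lemma}\label{split}
Let $1\leq\ell\leq n$ and $\alpha_\ell(\bw)<\delta\leq\alpha_1(\bw)$. Then $\bw\in\mathcal A(\bi,\delta/\alpha_\ell(\bi))$ for some $\bi$ with $\alpha_\ell(\bi)\geq b\delta$.
\end{lemma}

\begin{proof}
Consider $\alpha_\ell(\bi)\alpha_1(\bj)$ over the factorisations $\bw=\bi\bj$. It is at least $\delta$ when $\bi$ is empty, and less than $\delta$ when $\bj$ is empty. Moving one letter from $\bj$ to $\bi$ multiplies it by at least $b$. So some factorisation has $b\delta\leq\alpha_\ell(\bi)\alpha_1(\bj)<\delta$, and this one is as required.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We have $\tau\leq s$ because $\tau\leq p$ and $\psi^t\leq\phi^t$. Also
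\[
t=(1-\eta)\gamma+\eta p,\qquad e_1+\dots+e_n=(1-\eta)n+\eta\beta .
\]
The first expression increases with $\eta$ and the second decreases. They agree for one value $\eta\in(0,1)$, at which both equal the fraction in the theorem. For larger $t$ we have $\psi^t=0$. This proves the second inequality.

By Lemma \ref{cover}, it remains to show that $\tau_*\leq\tau$. Fix $t\in(\max\{\beta,\gamma\},p]$ with $\sum\psi^t(\bi)<\infty$. We show that $\M_\delta(\I^*)\lessapprox\delta^{-t}$. The words with $\alpha_1(\bw)<\delta$ lie in $[\emptyset,\delta]$, which costs at most $2\delta^{-t}$. For the other words we use Lemma \ref{two} together with $\min\{V,W\}\leq V^{1-\eta}W^\eta$.

Suppose first that $e_1+\dots+e_n<t$. The remaining words are covered by the sets $\mathcal A(\emptyset,\rho)$ with $\rho=b^j\geq\delta$ and $j\geq-1$. There are $\lessapprox1$ of these, and
\[
\M_\delta(\mathcal A(\emptyset,\rho))\lessapprox\rho^{-t}(\rho/\delta)^{(1-\eta)n+\eta\beta}\leq\delta^{-t}.
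\]

Otherwise, let $\ell$ be the least index with $e_1+\dots+e_\ell\geq t$. Then $\ell\geq t>\beta$, so $\ell\geq d$. The maximum in \eqref{psi} is attained by making $x_1,x_2,\dots$ as large as possible in turn. Therefore
\begin{equation}\label{forms}
\psi^t=\alpha_\ell^t\prod_{l<\ell}\Big(\frac{\alpha_l}{\alpha_\ell}\Big)^{e_l},\qquad
\phi^\beta=\alpha_\ell^\beta\prod_{l<\ell}\Big(\frac{\alpha_l}{\alpha_\ell}\Big)^{\beta_l}.
\end{equation}
If $\alpha_\ell(\bw)\geq\delta$, then $c_\delta(\bw)=\delta^{-\beta}\phi^\beta(\bw)\leq\delta^{-t}\psi^t(\bw)$, since $\beta<t$ and $\beta_l\leq e_l$. By Lemma \ref{split}, every word not yet covered lies in some $\mathcal A(\bi,\rho)$ with $\rho=\delta/\alpha_\ell(\bi)$ and $\alpha_\ell(\bi)\geq b\delta$. For such a set, Lemma \ref{two} and \eqref{forms} give
\[
\M_\delta(\mathcal A(\bi,\rho))\lessapprox
\Big(\rho^{-\gamma}\prod_{l<\ell}\frac{\alpha_l(\bi)}{\alpha_\ell(\bi)}\Big)^{1-\eta}
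\Big(\rho^{-p}\prod_{l<\ell}\Big(\frac{\alpha_l(\bi)}{\alpha_\ell(\bi)}\Big)^{\beta_l}\Big)^{\eta}
=\delta^{-t}\psi^t(\bi).
\]
Summing over $\bw$ and $\bi$ gives $\M_\delta(\I^*)\lessapprox\delta^{-t}$. This proves Theorem \ref{main} and the first assertion of Theorem \ref{optimal}. \hfill$\square$

\section{Proof of Proposition \ref{gap}}

Let $t\leq t'$. Since $e_l(t')\leq e_l(t)$, a vector that is admissible in \eqref{psi} for $t'$ becomes admissible for $t$ on multiplication by $t/t'$. Hence
\begin{equation}\label{mono}
\psi^{t'}\leq(\psi^t)^{t'/t}\leq\psi^t .
\end{equation}
Where $\psi^t\neq0$, the maximising vector $x$ in \eqref{psi} is given by $x_1+\dots+x_q=\min\{t,e_1+\dots+e_q\}$. It is continuous in $t$ and has non-increasing entries. So $\psi^t$ is a product of non-negative powers of $\phi^1,\dots,\phi^n$, and is submultiplicative. Its pressure
\[
P(\psi^t)=\lim_k\frac1k\log\sum_{\bi\in\I^k}\psi^t(\bi)=\inf_k\frac1k\log\sum_{\bi\in\I^k}\psi^t(\bi)
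\]
is continuous in $t$, and $\sum_{\I^*}\psi^t$ diverges exactly when $P(\psi^t)\geq0$. With \eqref{mono}, this shows that $\tau=s$ if and only if $\psi^s\neq0$ and $P(\psi^s)\geq0$.

Take $t=s$. For $q>\beta$ we have $e_1+\dots+e_q=(1-\eta)q+\eta\beta$. This is less than $q$, and it is less than $s$ exactly when $q<q^*$. Thus $\psi^s\neq0$ exactly when $q^*\leq n$, which we now assume. Then
\[
D_q=\min\{q,s\}-(x_1+\dots+x_q)
\]
is positive for integers $q\in(\beta,q^*)$, and vanishes for all other integers $q\in[1,n]$.

The subadditive variational principle \cite{CFH,Kae} states that, for non-increasing $x_l\geq0$, the pressure of $\prod_l\alpha_l^{x_l}$ is the maximum of $h(\mu)-\sum_lx_l\lambda_l(\mu)$ over ergodic $\mu$. Summation by parts gives
\[
h(\mu)-\sum_lx_l\lambda_l(\mu)=\Big(h(\mu)-\sum_ls_l\lambda_l(\mu)\Big)-\sum_{q<n}D_q\big(\lambda_{q+1}(\mu)-\lambda_q(\mu)\big).
\]
The first bracket is at most $P(\phi^s)=0$, and each term of the last sum is non-negative. So $P(\psi^s)\geq0$ exactly when both vanish for some $\mu$. \hfill$\square$

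\section{Proof of Theorems \ref{uniform} and \ref{optimal}}

The lower bounds adapt the transversality argument of \cite{Fal}. Take two independent random points of a set $F$ with the same distribution, and say that they \emph{collide} if they are within distance $\delta$. By the Cauchy--Schwarz inequality, the probability $\mathcal E$ of a collision satisfies
\begin{equation}\label{energy}
N_\delta(F)\geq1/\mathcal E .
\end{equation}

\subsection{Preliminary estimates}

For the system \eqref{family}, put $T_i=B_i/r_i$, and extend $r$, $B$ and $T$ multiplicatively to words. Then
\[
S_\bw(x,y)=\big(r_\bw x,\ B_\bw y+r_\bw x\,\Pi(\bw)+\Gamma(\bw)\big),
\]
where
\[
\Pi(\bw)=\sum_jT_{w_1\cdots w_{j-1}}\frac{v_{w_j}}{r_{w_j}},\qquad\Gamma(\bw)=\sum_jB_{w_1\cdots w_{j-1}}u_{w_j}.
\]
As $\Pi$ is bounded, $A_\bw$ is a bounded shear composed with $\operatorname{diag}(r_\bw,B_\bw)$. Uniformly in the parameters, therefore,
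\begin{equation}\label{sv}
\alpha_1(\bw)\approx r_\bw,\qquad\alpha_l(\bw)\approx\alpha_{l-1}(B_\bw)\quad(l\geq2).
\end{equation}

Gram--Schmidt orthogonalisation with column pivoting gives $B_\bw P_\bw=O\Delta V$. Here $P_\bw$ is a permutation matrix, $O$ is orthogonal, $\Delta$ is diagonal with non-increasing positive entries, and $V$ is unit upper triangular with entries of modulus at most $1$. The entries of $\Delta$ are thus comparable to the singular values of $B_\bw$.

Our random points have the form $S_\bw(x,y)$, where $\bw$ is a random word and $x$ is uniform in $[1,2]$. Given $\bw$, the point $P_\bw^{-1}y$ is distributed according to the product of the regular measures on $K_2,\dots,K_n$, independently of $x$. Consider two such points $S_\bw(x,y)$ and $S_{\bw'}(x',y')$.

If $\bw=\bw'$, a collision forces $r_\bw|x-x'|\leq\delta$ and $|B_\bw(y-y')|\lesssim\delta$. Since $V$ is unit triangular, the second condition confines each coordinate of $P_\bw^{-1}y$, given $y'$ and the later coordinates, to an interval. The lengths of these intervals are comparable to $\delta/\alpha_l(\bw)$ for $l=2,\dots,n$. By Fubini's theorem,
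\begin{equation}\label{diag}
\mathbb P(\text{collision}\mid\bw=\bw',\ \bw)\lesssim1/c_\delta(\bw).
\end{equation}

If $\bw\neq\bw'$ and $r_\bw\approx r_{\bw'}\approx r$, a collision forces $|r_\bw x-r_{\bw'}x'|\leq\delta$. This event has probability $\lesssim\delta/r$ and does not involve the parameters. A collision also forces
\begin{equation}\label{off}
\big|r_\bw x\,(\Pi(\bw)-\Pi(\bw'))+\Gamma(\bw)-\Gamma(\bw')+B_\bw y-B_{\bw'}y'\big|\lesssim\delta .
\end{equation}

\subsection{Proof of Theorem \ref{uniform}}

The set $F_\emptyset$ is a copy of the attractor of the $N_0$ maps $y\mapsto B_1y+u_i$. Falconer's theorem \cite{Fal}, as extended by Solomyak \cite{Sol}, says that if all linear parts have norm less than $1/2$, then for almost all translations the box dimension of the attractor is the minimum of the affinity and ambient dimensions. So $\bd F_\emptyset=\gamma$ almost surely. Since $\lambda_l\leq\lambda_{l+1}$ and $\lambda_1<\lambda_2$, we have $\gamma<s$, and \eqref{standing} holds.

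Put $h=\log N$, $h_0=\log N_0$ and $G_l=\lambda_l-\lambda_1$. By \eqref{sv} and the definitions,
\begin{equation}\label{lin}
p\lambda_1+\sum_l\beta_lG_l=h,\qquad
\gamma\lambda_1+\sum_{l\geq2}\gamma_{l-1}G_l=h_0,\qquad
\gamma\lambda_1+\sum_l\sigma_lG_l\leq h,
\end{equation}
with equality in the last relation if $\sigma<n$. As $\gamma<p$ and $h_0\leq h$, the first two relations give $\sigma>\beta$ and $\sigma\geq\gamma+1$. Let $t$ be the fraction in the theorem and $\eta=\eta(t)$, so that $t=(1-\eta)\sigma+\eta\beta$.

We first check that $\tau\leq t$. For $\sigma=n$ this is part of Theorem \ref{main}. For $\sigma<n$, the maximising vector in \eqref{psi} is $x_l=(1-\eta)\sigma_l+\eta\beta_l$, and \eqref{lin} gives $\sum_lx_l\lambda_l=h$. Hence $\psi^t\approx N^{-k}$ on $\I^k$, and \eqref{mono} gives $\tau\leq t$.

It remains to prove that $\lbd F_{C_\beta}\geq t$ almost surely. For $k\geq1$ put
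\[
\xi=\lambda_1k,\qquad\zeta=\frac{p-\gamma}{\sigma-\beta}\,\xi,\qquad\delta=e^{-\xi-\zeta},
\]
so that $e^{-p\xi-\beta\zeta}=e^{-\gamma\xi-\sigma\zeta}=\delta^t$. Choose $\bw$ uniformly from $\I^k$. By \eqref{diag} and \eqref{lin}, the pairs with $\bw=\bw'$ contribute to $\mathcal E$ at most a constant times
\[
\exp\Big(-hk-\sum_l\beta_l(\zeta-G_lk)\Big)=e^{-p\xi-\beta\zeta}=\delta^t .
\]

Now let $\bw\neq\bw'$. Let $q<k$ be the length of their longest common prefix, and let $q'\in[q,k]$ be the corresponding length after reducing the letters modulo $N_0$. A given pair $(q,q')$ occurs with probability at most $e^{-hq-h_0(q'-q)}$. Fix $x,y,y'$ and $l\geq2$. The $l$th coordinate of the vector in \eqref{off} is an affine function of the $l$th coordinates of the parameters, where we index the coordinates of $\R^{n-1}$ by $2,\dots,n$.

Since $e^{-G_l}<1/2$, the coefficient of $v_{w_{q+1}}$ is $\gtrsim e^{-\xi-G_lq}$: the term with index $q+1$ dominates the sum of the later terms. Similarly, if $q'<k$, the coefficient of $u_{w_{q'+1}}$ is $\gtrsim e^{-\lambda_lq'}$. So the proportion of parameters for which this coordinate is $O(\delta)$ is at most a constant times
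\[
\min\big\{1,\ e^{-(\zeta-G_lq)},\ e^{-(\xi+\zeta-\lambda_lq')}\big\}
\leq\exp\big(-(\sigma_l-\gamma_{l-1})(\zeta-G_lq)-\gamma_{l-1}(\xi+\zeta-\lambda_lq')\big).
\]
When $q'=k$, the third entry of the minimum exceeds the second, so it may still be included. The inequality uses $0\leq\gamma_{l-1}\leq\sigma_l\leq1$.

Different values of $l$ involve independent parameters, and the first coordinate contributes a factor $O(e^{-\zeta})$. Multiplying, and using \eqref{lin}, the terms in $q'$ cancel. The mean contribution of $(q,q')$ to $\mathcal E$ is thus at most a constant times
\[
\exp\Big(-\gamma\xi-\sigma\zeta-q\Big(h-\gamma\lambda_1-\sum_l\sigma_lG_l\Big)\Big)\leq\delta^t .
\]
So the mean of $\mathcal E$ over the parameters is $\lesssim k^2\delta^t$. By Markov's inequality and the Borel--Cantelli lemma, almost surely $\mathcal E\leq k^4\delta^t$ for all large $k$. The scales $\delta$ form a geometric sequence, so \eqref{energy} gives $\lbd F_{C_\beta}\geq t$. \hfill$\square$

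\subsection{Proof of Theorem \ref{optimal}}

The first assertion was proved in Section \ref{secmain}. In the second, $\gamma=0$. By \eqref{sv}, changing $v$ changes $\M_\delta(\I^*)$ by a bounded factor. So we compute all singular values, costs and stoppings at $v=0$, where \eqref{sv} holds with equality.

We record a fact that holds for any IFS and any $m$:
\begin{equation}\label{stop}
\text{each word of length $k\geq1$ lies in $\I_m(a^j)$ for some integer $j\geq k-1$.}
\end{equation}
Indeed, $\alpha_m(\bw)\leq a\,\alpha_m(\bw_-)$ and $\alpha_m(\bw_-)\leq a^{k-1}$. Thus $\I^*$ is covered by the empty word, which costs $\delta^{-\beta}$, the set $[\emptyset,\delta]$, which costs $2$, and the stoppings $\I_1(r)$ with $r=a^j\geq\delta$. Since $\ubd F_{C_\beta}\geq\beta$, we may assume that $\tau_*>\beta$. There is then a sequence of scales $\delta\to0$, and corresponding $r\in[\delta,1]$, with $\M_\delta(\I_1(r))\geq\delta^{-\tau_*+o(1)}$.

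Consider the finite tree of prefixes of the words in $\I_1(r)$. Give each leaf $\bw$ the capacity $c(\bw)=c_\delta(\bw)$, and each other vertex $\bi$ the capacity
\[
c(\bi)=c_\delta[\bi,r/r_\bi]=\frac{2r}{\delta}\prod_{l=1}^{n-1}\max\Big\{1,\frac{r\,\alpha_l(T_\bi)}{\delta}\Big\}.
\]
The set $[\bi,r/r_\bi]$ contains all the leaves below $\bi$, so every cut of the tree has capacity at least $\M_\delta(\I_1(r))$. By the max-flow min-cut theorem, there is a measure $\mu$ on the leaves, of total mass $\|\mu\|\geq\M_\delta(\I_1(r))$, such that the mass $\mu(\bi)$ below each vertex is at most $c(\bi)$. Choose $\bw$ according to $\mu/\|\mu\|$.

Let $\bw=\bi\bj$ and $\bw'=\bi\bj'$ with $j_1\neq j_1'$. Then $\Pi(\bw)-\Pi(\bw')=T_\bi(\Pi(\bj)-\Pi(\bj'))$. As a function of $v_{j_1}$, the difference $\Pi(\bj)-\Pi(\bj')$ is affine with linear part $r_{j_1}^{-1}(I+E)$, where
\[
\|E\|\leq2\sum_{k\geq1}\big(\max_i\|T_i\|\big)^k<1 .
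\]
So \eqref{off} holds for a proportion $\lesssim\prod_l\min\{1,\delta/(r\alpha_l(T_\bi))\}$ of the parameters. Including the factor $\delta/r$, the mean collision probability for this pair is $\lesssim1/c(\bi)$. By \eqref{diag}, the same is true when $\bw=\bw'=\bi$. The mean of $\mathcal E$ is therefore at most a constant times
\[
\frac1{\|\mu\|^2}\sum_\bi\frac{\mu(\bi)^2}{c(\bi)}\leq\frac1{\|\mu\|^2}\sum_\bi\mu(\bi)\lesssim\frac{1+\log(1/\delta)}{\|\mu\|}\leq\delta^{\tau_*-o(1)},
\]
because the tree has depth $\lesssim1+\log(1/\delta)$. Fatou's lemma and \eqref{energy} give $\ubd F_{C_\beta}\geq\tau_*$ for almost every $v$. \hfill$\square$

\section{Proof of Theorem \ref{planar}}

Here $\gamma=0$, $\beta\leq1$ and $e_1(t)=\theta(t)$, so $\psi^t\leq\alpha_1^{\theta(t)}\alpha_2^{t-\theta(t)}$. Fix $t\in(\beta,p]$ for which $\sum\alpha_1^\theta\alpha_2^{t-\theta}=\infty$, where $\theta=\theta(t)$. Fix also a closed disc $\Omega$ with $C+\Omega$ in the interior of $\mathcal K$. By Theorem \ref{main}, it suffices to show that $\ubd F_{C+v}\geq t$ for almost every $v\in\Omega$.

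Put $\omega=\alpha_2/\alpha_1$. By positivity, all entries of $A_\bi$ are comparable to $\alpha_1(\bi)$ when $\bi$ is non-empty. Hence $|A_\bi z|\approx\alpha_1(\bi)|z|$ for $z\in\mathcal K$, and $\alpha_1$ and $\omega$ are multiplicative up to bounded factors. Comparing areas shows that $A_\bi$ multiplies angles within $\mathcal K$ by a factor comparable to $\omega(\bi)$. So if two words first differ immediately after a common prefix $\bk$, their images of $\mathcal K$ are separated by an angle $\gtrsim\omega(\bk)$. The same holds for the transposes, with suffixes in place of prefixes.

Divide $\I^k$ into $O(k^2)$ classes according to the dyadic sizes of $\alpha_2$ and $\omega$. Since the series diverges, for infinitely many $k$ there is a class $\mathcal W\subseteq\I^k$, on which $\alpha_2\approx R$ and $\omega\approx\varepsilon\leq1$, such that $\#\mathcal W\,R^t\varepsilon^{-\theta}\geq k^{-4}$. Put $\rho=\varepsilon^{(1-\beta)/p}$ and $\delta=cR\rho$, where $c>0$ is a small constant. Then $\log(1/\delta)\approx k$ and
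\begin{equation}\label{count}
\varepsilon/\#\mathcal W\lesssim k^4\delta^t .
\end{equation}

Let $\mathcal J$ be the set of words $\bj$ with $\alpha_1(\bj)<\rho$ whose proper suffixes all have $\alpha_1\geq\rho$. For positive matrices there is a Gibbs measure, which gives each cylinder a mass comparable to the $p$th power of the norm of the corresponding product \cite{FL}. Applied to the transposes, this shows that $\#\mathcal J\approx\rho^{-p}$, and that the proportion of words in $\mathcal J$ ending with $\bk$ is $\lesssim\alpha_1(\bk)^p$.

We apply \eqref{energy} to the point $A_\bi A_\bj(z+v)$. Here $\bi\in\mathcal W$ and $\bj\in\mathcal J$ are uniform, $z$ is distributed according to the regular measure on $C$, and the three are independent. The point has norm comparable to $R\rho/\varepsilon$. Points with $\bi\neq\bi'$ are separated by an angle $\gtrsim\varepsilon$, so for small $c$ they do not collide. Suppose that $\bi=\bi'$, and put
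\[
f=\frac{\varepsilon}{R\rho}\,A_\bj^TA_\bi^T(1,0)^T,\qquad f'=\frac{\varepsilon}{R\rho}\,A_{\bj'}^TA_\bi^T(1,0)^T .
\]
These vectors lie in $\mathcal K$ and have norm comparable to $1$. Looking at first coordinates, a collision forces
\begin{equation}\label{scalar}
|\langle f,z-z'\rangle+\langle f-f',z'+v\rangle|\lesssim\varepsilon .
\end{equation}
Since $C$ lies in a line of positive slope, $|\langle f,z-z'\rangle|\approx|z-z'|$. The pairs with $\bj=\bj'$ therefore contribute $\lesssim\rho^p\varepsilon^\beta=\varepsilon$.

If $\bj\neq\bj'$, let $\bk$ be their longest common suffix, so that $D=|f-f'|\gtrsim\omega(\bk)$. Then \eqref{scalar} forces $|z-z'|\lesssim D+\varepsilon$, which has probability $\lesssim(D+\varepsilon)^\beta$. For fixed $z$ and $z'$, it holds on a set of $v\in\Omega$ of measure $\lesssim\varepsilon/(D+\varepsilon)$. The product of these two bounds is $\lesssim\varepsilon\,\omega(\bk)^{\beta-1}$. Altogether, by \eqref{series} and \eqref{count},
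\[
\int_\Omega\mathcal E\,dv\lesssim\frac{\varepsilon}{\#\mathcal W}\Big(1+\sum_{\bk\in\I^*}\alpha_1(\bk)^{2p}\omega(\bk)^{\beta-1}\Big)\lesssim k^4\delta^t .
\]
Fatou's lemma and \eqref{energy} complete the proof. \hfill$\square$

\section{Proof of Theorem \ref{equality} and its corollaries}

For $s\leq n$ we have $1\leq\sum_{\bi\in\I^k}\phi^s(\bi)\leq e^{o(k)}$, since $\phi^s$ is submultiplicative with pressure zero. Words with $\alpha_m\geq b\delta$ have length $\lesssim1+\log(1/\delta)$. Hence
\begin{equation}\label{phis}
\sum_{\alpha_m(\bi)\geq b\delta}\phi^s(\bi)\lessapprox1 .
\end{equation}
We also use the identity $\prod_{l<m}\alpha_l/\alpha_m=\phi^s\alpha_m^{-s}$.

\subsection{Proof of Theorem \ref{equality}}

(i) Since $Z_\delta\subseteq F_C$, the `if' direction follows from \eqref{BF}. Conversely, suppose that $N_\delta(Z_\delta)\lesssim\delta^{-s'}$ for all $\delta$, where $\max\{\beta,\gamma\}<s'<s$. We show that $\ubd F_C<s$. Fix a small $\theta>0$, put $r=\delta^\theta$, and divide the words $\bw$ into three groups.

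First suppose that $\alpha_m(\bw)\geq\delta^{1-\theta}$. Applying \eqref{box} at the scale $\delta/\alpha_m(\bw)\leq r$ gives
\[
N_\delta(S_\bw(C))\lesssim\Big(\frac{\delta}{\alpha_m(\bw)}\Big)^{-s'}\frac{\phi^s(\bw)}{\alpha_m(\bw)^s}\leq r^{s-s'}\delta^{-s}\phi^s(\bw).
\]
By \eqref{phis}, these words contribute $\lessapprox\delta^{-s+\theta(s-s')}$ to $N_\delta(\mathcal O)$.

Every other word has the form $\bw=\bi\bj$ with $\bi\in\I_m(\delta^{1-\theta})$. The second group consists of those with $\alpha_1(\bj)\leq r$. For these, $S_\bw(C)\subseteq S_\bi(Y)$, where $Y$ is the closed $r$-neighbourhood of $F_\emptyset$. As $b\delta\leq r\alpha_m(\bi)<\delta$, \eqref{box} gives
\[
N_\delta(S_\bi(Y))\lesssim r^{-s'}\frac{\phi^s(\bi)}{\alpha_m(\bi)^s}\lesssim r^{s-s'}\delta^{-s}\phi^s(\bi).
\]
So this group also contributes $\lessapprox\delta^{-s+\theta(s-s')}$.

In the third group $\alpha_1(\bj)>r$, so $\bj$ has length at most $\log r/\log a$. With $L=\log b/\log a$, we get $b\delta^{1+L\theta}\leq\alpha_m(\bw)<\delta^{1-\theta}$. By \eqref{stop}, these copies of $C$ lie in $\lessapprox1$ of the sets $Z_{\delta'}$ with $b\delta^{1+L\theta}\leq\delta'\leq\delta^{1-\theta}/b$. For each of them,
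\[
N_\delta(Z_{\delta'})\lesssim\max\{1,\delta'/\delta\}^nN_{\delta'}(Z_{\delta'})\lesssim\delta^{-n\theta-s'(1+L\theta)}.
\]
For small $\theta$ we have $n\theta+s'(1+L\theta)<s$. Hence $\ubd F_C=\ubd\mathcal O<s$.

\medskip

(ii) For $\bi\in\I_m(\delta)$, the ellipsoid $S_\bi(X)$ has $N_\delta(S_\bi(X))\approx\delta^{-s}\phi^s(\bi)$. Therefore
\begin{equation}\label{sum}
N_\delta(Z_\delta)\leq\sum_{\bi\in\I_m(\delta)}N_\delta(S_\bi(C))\approx\delta^{-s}\Sigma(\delta),\qquad\text{where }\ \Sigma(\delta)=\sum_{\bi\in\I_m(\delta)}\phi^s(\bi)\kappa(\bi).
\end{equation}
Words in $\I_m(\delta)$ have length at least $\log\delta/\log b$. So if $\Theta(C)<0$, then $\Sigma(\delta)\lesssim\delta^\varepsilon$ for some $\varepsilon>0$, and (i) gives $\ubd F_C<s$.

\medskip

(iii) Now $m=n$. Let $\mathbb B$ be the closed unit ball, and choose $c>0$ with $C+c\mathbb B\subset U\setminus\bigcup_i\overline{S_i(U)}$. The sets $S_\bi(C+c\mathbb B)$, $\bi\in\I^*$, are then pairwise disjoint. (Their union is bounded, so $\sum|\det A_\bi|<\infty$; this is why the COSC forces $s\leq n$.) For $\bi\in\I_n(\delta)$, the set $S_\bi(C+c\mathbb B)$ contains the $cb\delta$-neighbourhood of $S_\bi(C)$. So these neighbourhoods are disjoint, and comparing volumes shows that $N_\delta(Z_\delta)\approx\delta^{-s}\Sigma(\delta)$.

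If $\ubd F_C<s$, it follows that $\Sigma(\delta)\lesssim\delta^\varepsilon$ for some $\varepsilon>0$. By \eqref{stop},
\[
\sum_{\bi\in\I^k}\phi^s(\bi)\kappa(\bi)\leq\sum_{j\geq k-1}\Sigma(a^j)\lesssim a^{\varepsilon k},
\]
and so $\Theta(C)<0$. Together with (ii), this proves (iii). \hfill$\square$

\subsection{Proof of Corollary \ref{small}}

We may assume that $s\leq n$. Fix $\theta>0$ with $\gamma+n\theta<s$, and let $\bw\in\I_m(\delta)$. The copies $S_\bw(C)$ with $\alpha_1(\bw)\leq\delta^{1-\theta}$ lie within $\delta^{1-\theta}$ of $F_\emptyset$. Together they contribute $\lessapprox\delta^{-\gamma-n\theta}$ to $N_\delta(Z_\delta)$. If $\alpha_1(\bw)>\delta^{1-\theta}$, then $m\geq2$ and
\[
N_\delta(S_\bw(C))\leq N_{\delta/\alpha_1(\bw)}(C)\lessapprox\Big(\frac{\alpha_1(\bw)}{\delta}\Big)^\beta\leq\delta^{\theta(1-\beta)}\frac{\alpha_1(\bw)}{\delta}\lesssim\delta^{\theta(1-\beta)-s}\phi^s(\bw).
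\]
By \eqref{phis}, these copies contribute $\lessapprox\delta^{\theta(1-\beta)-s}$. Theorem \ref{equality}(i) now gives $\ubd F_C<s$. \hfill$\square$

\subsection{Proof of Corollary \ref{proj}}

Here $m=n$. Let $\bi\in\I^k$, and let $\pi_\bi$ be the orthogonal projection along a direction most contracted by $A_\bi$. Comparing covering numbers with volumes of neighbourhoods gives
\[
\kappa(\bi)\approx\frac{\mathcal L^n(S_\bi(C)+\alpha_n(\bi)\mathbb B)}{|\det A_\bi|}=\mathcal L^n\big(C+\alpha_n(\bi)A_\bi^{-1}\mathbb B\big),
\]
where $\mathcal L^n$ is Lebesgue measure. The ellipsoid $\alpha_n(\bi)A_\bi^{-1}\mathbb B$ has a semi-axis of length $1$ along the kernel of $\pi_\bi$, and its other semi-axes have length at least $b^k$. By Fubini's theorem,
\begin{equation}\label{shadow}
\kappa(\bi)\gtrsim b^{k(n-1)}N_{b^k}(\pi_\bi C).
\end{equation}
In case (a), for each $\varepsilon>0$ there are infinitely many $k$ such that $\kappa(\bi)\gtrsim b^{\varepsilon k}$ for all $\bi\in\I^k$. Hence $\Theta(C)=0$.

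For (b) we follow the usual proof of the projection theorem \cite{Mat}. Fix $0<u<n-1$ and a probability measure $\nu$ on $C$ with finite $u$-energy $I_u(\nu)$. The integral of $I_u(\pi g\nu)$ over $g\in O(n)$ is finite and does not depend on $\pi\in P_{n-1}$. Let $J_k(g)$ be the average of $I_u(\pi_\bi g\nu)$ over $\bi\in\I^k$, with weights proportional to $\phi^s(\bi)$. By Fatou's lemma, $\liminf_kJ_k(g)<\infty$ for almost every $g$. By \eqref{energy}, $N_r(\pi gC)\geq r^{-u}/I_u(\pi g\nu)$. So, for the condensation set $gC$, \eqref{shadow} and Jensen's inequality give
\[
\sum_{\bi\in\I^k}\phi^s(\bi)\kappa(\bi)\gtrsim b^{k(n-1-u)}/J_k(g).
\]
Thus $\Theta(gC)\geq(n-1-u)\log b$ almost surely, and we let $u\to n-1$ along a sequence. The final assertion follows from Theorem \ref{equality}(iii) if $\max\{\beta,\gamma\}<s$, and from \eqref{BF} otherwise. \hfill$\square$

\end{document}
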